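# Which environments preserve Lieb's ferrimagnetism?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for Lieb's theorem on the half-filled Hubbard model to survive coupling to a quantum environment. The environment may act on the charges and on the hopping amplitudes, and the condition involves the environment alone. Its sufficiency extends Miyao's stability theorems for phonons and for photons. Its necessity shows that the positivity behind those theorems cannot be weakened. As an application, we determine the lattice potentials for which Lieb's theorem holds in the Holstein–Hubbard model for all ion masses: they are the Lévy–Khinchin functions. With a quartic anharmonicity, however small, the theorem fails on some finite lattice, for a Coulomb matrix that is as large as we please.

## 1 Introduction

### 1.1 Overview

Let $\Lambda=A\sqcup B$ be a finite bipartite lattice, and put $m_x=n_x-1$. The Hubbard Hamiltonian is
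$$H_{\rm H}=\sum_{x,y,\sigma}t_{xy}c_{x\sigma}^*c_{y\sigma}+\frac12\sum_{x,y}U_{xy}m_xm_y .$$
We start from two results about this model at half filling.

*Lieb's theorem* [1]. If the lattice is connected and the interaction is an on-site repulsion, the ground states form a single multiplet of total spin $S_*=\frac12\big||A|-|B|\big|$.

*Miyao's stability theorems* [2, Theorems 1.1 and 1.6–1.8]. This conclusion passes to every Hamiltonian in a stability class, which is defined by means of self-dual cones. For even $|\Lambda|$, the class contains $H_{\rm H}$ with any positive definite $U$, with or without the quantized radiation field. It also contains the Holstein–Hubbard model when the effective Coulomb matrix is positive definite and the coupling matrix has constant column sums; see also [3, 4].

The theory was developed further in [5, 6], and Katsura and Miyao [7] recently treated a one-hole ferromagnet coupled to phonons and photons. The same condition on the effective Coulomb interaction removes the sign problem in Monte Carlo simulations [8, 9]. Freericks and Lieb [10] allow anharmonic phonons, but no repulsion.

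All these results give sufficient conditions. Moreover, membership in a stability class is a property of the coupled Hamiltonian, and it has to be checked model by model. Here we ask exactly which environments leave Lieb's theorem intact. We answer this by one inequality in which no electron operator appears. To our knowledge, no converse to the stability theorems was known.

### 1.2 Summary of results

#### 1.2.1 Basic definitions

Let $\mathfrak E$ be the Fock space of the electrons on $\Lambda$. Unless stated otherwise, the number of electrons is $|\Lambda|$. We write $E(S)$ for the lowest energy at total spin $S$. The *$M$-subspace* is the eigenspace $S^{(3)}_{\rm tot}=M$. Form sums are denoted by $\dot+$.

**Definition 1.1.** An *environment* consists of a separable Hilbert space $\mathfrak X$, a self-adjoint operator $h\ge0$, self-adjoint operators $\phi_1,\dots,\phi_r$ ($r\ge0$), and a von Neumann algebra $\mathfrak A$ on $\mathfrak X$. Let $\mathscr W$ be the set of finite products of the operators
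$$e^{-sh}\ \ (s\ge0),\qquad e^{i\phi(u)}\ \ (u\in\mathbb R^r),\qquad a\in\mathfrak A\ \text{ with }a\ge0. \tag{1.1}$$
We call these products *words*, and we require:

- **(E. 1)** $\mathcal D=\operatorname{dom}h^{1/2}\cap\bigcap_j\operatorname{dom}\phi_j$ is a core for $h^{1/2}$. Each $\sum_ju_j\phi_j$ is essentially self-adjoint on $\mathcal D$, and $\phi(u)$ denotes its closure.
- **(E. 2)** $k_\varepsilon=h\,\dot+\,\frac\varepsilon2\sum_j\phi_j^2$ has compact resolvent for $\varepsilon>0$.
- **(E. 3)** No nontrivial closed subspace of $\mathfrak X$ is invariant under $\mathscr W$. ◇

The $\phi_j$ are the charges of the environment, and $\mathfrak A$ contains the quantities on which the hopping may depend. No commutativity is assumed.

**Definition 1.2.** Let $(\varrho_\alpha)$ be the list of all $m_x$ and all $\phi_j$. A *coupled Hamiltonian* is an operator defined by the closed form
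$$H=\sum_{x,y,\sigma}t_{xy}c^*_{x\sigma}c_{y\sigma}+h+\frac12\sum_{\alpha,\beta}\mathbb U_{\alpha\beta}\varrho_\alpha\varrho_\beta\qquad\text{on }\mathfrak E\otimes\mathcal D,\tag{1.2}$$
where:

- **(H. 1)** $t_{xy}=t_{yx}^*\in\mathfrak A$, and $t_{xy}=0$ if $x,y\in A$ or $x,y\in B$.
- **(H. 2)** The bonds with $t_{xy}\neq0$ connect $\Lambda$.
- **(H. 3)** $\mathbb U$ is real, symmetric and positive definite. ◇

We consider two properties of $H$.

- **(L)** The ground states form a single multiplet of total spin $S_*$.
- **(L+)** In each $M$-subspace the ground state is unique and has total spin $\max(|M|,S_*)$.

Property (L+) implies (L), and also $E(S_*)<E(S_*+1)<\dots<E(|\Lambda|/2)$.

#### 1.2.2 Stability of Lieb's theorem: A general form

**Theorem 1.3.** *For any environment, the following are equivalent.*

1. *Every coupled Hamiltonian has property* (L).
2. *Every coupled Hamiltonian has property* (L+).
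3. *There is a nonzero $\xi\in\mathfrak X$ such that*
$$\langle\xi|w\xi\rangle\ge0\quad\text{for all }w\in\mathscr W.\tag{P}$$

*If* (P) *fails and every $k_\varepsilon$ has a unique ground state, then some coupled Hamiltonian with $|A|=|B|$ has $E(1)<E(0)$.*

### 1.3 Models

#### 1.3.1 Phonons and photons together

Let $\boldsymbol A$ and $H_{\rm f}$ be the vector potential and the field energy of [2, Section 1.3.3]. They are defined in a box, with an ultraviolet cutoff and a positive energy for the zero mode. Let $C_{xy}$ be a curve from $x$ to $y$, and $C_{yx}$ its reverse. Let $X\in\mathbb R^l$ be further lattice coordinates, with a continuous potential $W$ that tends to $+\infty$ at infinity. For $\omega>0$ and real $g_{xy}$, consider
$$\begin{aligned}H={}&\sum_{x,y,\sigma}t_{xy}(X)\,e^{i\int_{C_{xy}}\boldsymbol A\cdot dr}c^*_{x\sigma}c_{y\sigma}+\frac12\sum_{x,y}U_{xy}m_xm_y\\&+\sum_{x,y}g_{xy}m_x(b_y^*+b_y)+\omega\sum_yb_y^*b_y+H_{\rm f}-\tfrac12\Delta_X+W(X).\end{aligned}\tag{1.3}$$

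**Theorem 1.4 (Stability I).** *Let the $t_{xy}$ be bounded measurable functions satisfying* (H. 1) *and* (H. 2) *in $L^\infty(\mathbb R^l)$. If $U-\frac2\omega gg^{\mathsf T}$ is positive definite, then* (1.3) *has property* (L+).

This contains the conclusions on spin and uniqueness in [2, Theorems 1.6–1.8]. The interactions may act simultaneously, $|\Lambda|$ may be odd, and the column sums of $g$ are unrestricted.

#### 1.3.2 The anharmonic Holstein–Hubbard model

Let $V$ be continuous and even, with $V(q)\ge cq^2-c'$ for some $c,c'>0$. Fix a real $g\ne0$. For an ion mass $\mu>0$, set
$$H_V=H_{\rm H}+g\sum_xm_xq_x+\sum_x\Big(\frac{p_x^2}{2\mu}+V(q_x)\Big).$$
Here $t$ is real, symmetric, bipartite and connected, and $U$ is real symmetric. We call $(V,\mu)$ *stable* if there is a constant $C$ such that $H_V$ has property (L) for all $\Lambda$, all $t$, and all $U\ge C\cdot1$.

**Theorem 1.5 (Stability II).**

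(i) *The pair $(V,\mu)$ is stable for every $\mu>0$ if and only if*
$$V(q)=V(0)+\frac{\omega^2q^2}2+\int_0^\infty(1-\cos kq)\,\nu(dk)\tag{1.4}$$
*with $\omega>0$ and a positive measure $\nu$ satisfying $\int\min(1,k^2)\,\nu(dk)<\infty$. In that case* (L+) *holds whenever $U-g^2/\omega^2$ is positive definite.*

(ii) *Let $V$ be a polynomial of degree at least four. For every $\mu$ and every $C$, there are $\Lambda$, $t$ and $U\geq C\cdot1$ such that $|A|=|B|$ and no ground state of $H_V$ is a singlet.*

For instance, $V=q^2+\lambda|q|$ and $V=q^2+\lambda(1-\cos q)$ are stable for all $\lambda>0$. The potential $q^2+\lambda q^4$ is stable for no $\lambda>0$.

#### 1.3.3 An environment with finitely many levels

**Example 1.6.** Let $\boldsymbol J$ be a spin $j$, and take $h=j-J^{(1)}$, $\phi_1=J^{(3)}$, $\mathfrak A=\mathbb C$. Then (P) holds if and only if $j$ is an integer. For half-integer $j$, the word $e^{2\pi i\phi_1}$ equals $-1$. For integer $j$, take $\xi=v^{\otimes2j}$, where $\sigma_1v=v$ and $\|v\|=1$. Both $\sigma_1$ and $i\sigma_3$ are real in the basis $v,i\sigma_3v$. Hence $\langle\xi|w\xi\rangle$ is a nonnegative multiple of an even power of a real number. ◇

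### 1.4 Organization

Section 2 contains a Perron–Frobenius theorem for cones that need not be self-dual. Section 3 proves that (P) is sufficient, and deduces Theorem 1.4. Section 4 proves that (P) is necessary. Section 5 proves Theorem 1.5, and Section 6 states what remains open. Two limiting arguments are placed in Appendices A and B.

## 2 General theory

### 2.1 Preliminaries

We use four standard facts. Here $K$ and $K'$ are self-adjoint and bounded below.

**(F. 1)** If the form domains have dense intersection, then $(e^{-sK/n}e^{-sK'/n})^n\to e^{-s(K\dot+K')}$ strongly [11]. We combine this with $e^{-sQ^2/2}=\mathbb E\,e^{i\theta Q}$, where $Q$ is self-adjoint and $\theta$ is a centered Gaussian variable of variance $s$.

**(F. 2)** Suppose that the form domain of $K$ is a core for a self-adjoint $Q$. Then $Q$ is infinitesimally $K$-bounded, and $e^{-s(K+zQ)}$ is entire in $z$. The same holds with several operators $Q$. By the Trotter–Kato theorem, $e^{-(sK-iQ)}\to e^{iQ}$ strongly as $s\downarrow0$ [12, Chapter IX].

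**(F. 3)** Let $K$ have compact resolvent, let $Y\ge0$ be bounded, and let the projection $P$ onto $\ker Y$ preserve the form domain of $K$. As $\lambda\to\infty$, the resolvent of $K+\lambda Y$ converges in norm to that of the compression $PKP$, extended by zero. Monotone form convergence [13] gives strong convergence. This becomes norm convergence because the resolvents at a point below the spectrum are decreasing positive compact operators.

**(F. 4)** If a positive definite function $G$ on $\mathbb R^n$ has an entire extension, then $G(i\lambda)\ge0$ for all $\lambda\in\mathbb R^n$. Indeed, on the line through $\lambda$, Bochner's representation extends to complex arguments [14, Chapter 7].

**Lemma 2.1.** *Let $k$ be defined on $\mathcal D$ by the form of $h$ plus a real symmetric quadratic polynomial in the $\phi_j$ with positive definite leading part. If an orthogonal projection $R$ commutes with $k$, with all $e^{i\phi(u)}$ and with $\mathfrak A$, then $R=0$ or $R=1$.*

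*Proof.* The projection preserves $\mathcal D$. Both the form of $k$ and that of the polynomial split along $R$ and $1-R$. Hence
$$\|h^{1/2}\psi\|^2=\|h^{1/2}R\psi\|^2+\|h^{1/2}(1-R)\psi\|^2,\qquad\psi\in\mathcal D.$$
By (E. 1), this extends to $\operatorname{dom}h^{1/2}$. So $R$ commutes with $h$, and (E. 3) applies. □

### 2.2 Acute cones

A *cone* always means a closed convex cone. Its dual is $\mathfrak P^\dagger=\{\eta:\langle\eta|\zeta\rangle\ge0\text{ for all }\zeta\in\mathfrak P\}$. We call $\mathfrak P$ *acute* if $\mathfrak P\subset\mathfrak P^\dagger$, and *total* if its complex span is dense.

**Lemma 2.2.** *Assume* (P)*, and let $\mathfrak C$ be the cone generated by $\mathscr W\xi$. Then $\mathfrak C$ is invariant under $\mathscr W$, acute and total. Moreover, $\mathfrak A$ is abelian.*

*Proof.* The set $\mathscr W$ is closed under products and adjoints, which gives the first two properties. Totality follows from (E. 3).

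Let $p,p'\in\mathfrak A$ be projections and $\eta,\eta'\in\mathfrak C$. The numbers $\langle\eta|(1-p)p'p\,\eta'\rangle$ and $\langle\eta|(1-p)(1-p')p\,\eta'\rangle$ are nonnegative and add up to zero. By totality, $(1-p)p'p=0$. Thus $p$ and $p'$ commute. □

Condition (P) does not supply a self-dual cone. We therefore need the following variant of the theorems of Krein–Rutman [15] and Faris [16].

**Proposition 2.3.** *Let $H$ be self-adjoint, with $E=\inf\operatorname{spec}H$ an eigenvalue. Suppose that $e^{-sH}$ preserves an acute total cone $\mathfrak P$ for all $s\ge0$. Suppose also that $\langle\eta|\zeta\rangle>0$ for every ground state $\eta\in\mathfrak P^\dagger$ and every nonzero $\zeta\in\mathfrak P$. Then $E$ is simple and has an eigenvector in $\mathfrak P$.*

*Proof.* The ground state projection $\Pi=\text{s-}\lim_{s\to\infty}e^{-s(H-E)}$ preserves $\mathfrak P$. Hence $\mathfrak K=\Pi\mathfrak P=\mathfrak P\cap\operatorname{ran}\Pi$ is total in $\operatorname{ran}\Pi$. Its closed real span $\mathfrak V$ is a real Hilbert space.

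For $v\in\mathfrak V$, let $\zeta$ be the nearest point of $\mathfrak K$, and put $\eta=\zeta-v$. Then $\eta$ is nonnegative on $\mathfrak K$ and $\langle\eta|\zeta\rangle=0$. Since $\eta=\Pi\eta$, we have $\eta\in\mathfrak P^\dagger$. By hypothesis, $\eta=0$ or $\zeta=0$.

Thus $\mathfrak V$ is the union of the closed sets $\mathfrak K$ and $-\mathfrak P^\dagger\cap\mathfrak V$. They meet only at $0$, and each contains a nonzero vector. So $\mathfrak V\setminus\{0\}$ is disconnected, and $\dim\mathfrak V=1$. □

## 3 Stability of Lieb's theorem

In Sections 3.1–3.3 we assume (P), and fix a coupled Hamiltonian $H$ and an $M$-subspace.

### 3.1 Construction of an invariant cone

We use Lieb's hole-particle transformation [1]. Let $\gamma_x=1$ on $A$ and $\gamma_x=-1$ on $B$, and put $\tilde c_{x\downarrow}=\gamma_xc^*_{x\downarrow}$. The operators $c_{x\uparrow}$ and $\tilde c_{x\downarrow}$ annihilate the fully polarized state $|\!\Downarrow\rangle$. Fix an order on $\Lambda$. The electronic $M$-subspace has the basis
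$$|I,J\rangle=\prod_{x\in I}c^*_{x\uparrow}\prod_{y\in J}\tilde c^*_{y\downarrow}|\!\Downarrow\rangle,\qquad|I|=|J|=\ell:=|\Lambda|/2+M.$$
Identify $|I,J\rangle$ with the matrix $|I\rangle\langle J|$ on the space of $\ell$ spinless fermions, whose operators we call $\mathsf c_x,\mathsf n_x$. For $x,y$ in different sublattices,
$$\sum_\sigma c^*_{x\sigma}c_{y\sigma}:\ \rho\mapsto\mathsf c_x^*\mathsf c_y\rho+\rho\,\mathsf c_x^*\mathsf c_y,\qquad\quad m_x:\ \rho\mapsto\mathsf n_x\rho-\rho\,\mathsf n_x.\tag{3.1}$$
We write $\operatorname{Ad}(D)\rho=D\rho D^*$.

Let $\mathfrak P$ be the cone generated by the vectors $\rho\otimes\eta$, with $\rho$ positive semidefinite and $\eta\in\mathfrak C$. It is acute and total. For $v=(v',u)\in\mathbb R^\Lambda\times\mathbb R^r$, put $Q(v)=\sum_xv'_xm_x+\phi(u)$. The operator
$$e^{iQ(v)}=\operatorname{Ad}(e^{iv'\cdot\mathsf n})\otimes e^{i\phi(u)}\tag{3.2}$$
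preserves $\mathfrak P$.

**Lemma 3.1.** *The operators $e^{-sH}$, $s\geq0$, preserve $\mathfrak P$.*

*Proof.* Let $T$ be the hopping term. Since $\mathfrak A$ is abelian, $t$ is a norm limit of sums $\sum_it^{(i)}p_i$. Here the $t^{(i)}$ are scalar Hermitian bipartite matrices, and the $p_i\in\mathfrak A$ are projections with sum $1$. For such a sum, (3.1) gives
$$e^{-sT}=\sum_i\operatorname{Ad}\big(e^{-s\sum t^{(i)}_{xy}\mathsf c_x^*\mathsf c_y}\big)\otimes p_i.$$
So $e^{-sT}$ preserves $\mathfrak P$ in general.

Write $\mathbb U=\sum_iv_iv_i^{\mathsf T}$, with small multiples of all coordinate vectors among the $v_i$. Then $H$ is the form sum of $T$, $h$ and the operators $Q(v_i)^2/2$. Apply (F. 1) repeatedly, using (3.2). □

### 3.2 Strict positivity

**Proposition 3.2.** *If $\eta\in\mathfrak P^\dagger$ is a ground state in the $M$-subspace, then $\langle\eta|\zeta\rangle>0$ for all nonzero $\zeta\in\mathfrak P$.*

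*Proof.* Let $\mathfrak F=\{\zeta\in\mathfrak P:\langle\eta|\zeta\rangle=0\}$, and let $R$ be the projection onto its closed complex span. We must show that $R=0$.

The set $\mathfrak F$ is invariant under $e^{-sH}$. It is also invariant under each $a\in\mathfrak A$ with $0\le a\le1$, because both $a$ and $1-a$ preserve $\mathfrak P$.

**Step 1.** We show that $\mathfrak F$ is invariant under $e^{iQ}$, where $Q=Q(v)$. By taking powers, we may assume that $\mathbb U-vv^{\mathsf T}$ is positive definite. Then $H=H'\,\dot+\,Q^2/2$ with a coupled Hamiltonian $H'$. For $\zeta\in\mathfrak F$ and real $z$, set
$$f_n(z)=\big\langle\eta\big|\big(e^{-sH'/n}e^{-s(Q+z)^2/2n}\big)^n\zeta\big\rangle .$$
By the Gaussian formula and Lemma 3.1, $f_n$ is the Fourier transform of a positive measure. Hence $|f_n(z)|\le f_n(0)\to\langle\eta|e^{-sH}\zeta\rangle=0$. By (F. 1), $\langle\eta|e^{-s(H+zQ)}\zeta\rangle=0$ for real $z$. By (F. 2), this holds for all complex $z$. Taking $z=-i/s$ and $s\downarrow0$ gives $\langle\eta|e^{iQ}\zeta\rangle=0$.

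**Step 2.** Every diagonal matrix $D$ is a finite sum $\sum_iz_iD_i$, with each $D_i$ of the form $e^{iv'\cdot\mathsf n}$. For $\rho\ge0$, the Cauchy–Schwarz inequality gives
$$D\rho D^*\le\Big(\sum_i|z_i|^2\Big)\sum_iD_i\rho D_i^*.$$
Together with Step 1, this shows that $\operatorname{Ad}(D)$ preserves $\mathfrak F$. By polarization, $\operatorname{ran}R$ is invariant under $\rho\mapsto D\rho D'$ for all diagonal $D,D'$. Therefore $R=\bigoplus_{I,J}R_{IJ}$, with projections $R_{IJ}$ on $\mathfrak X$.

**Step 3.** The projection $R$ commutes with $H$, with $\mathfrak A$ and with all $e^{i\phi(u)}$. We have $H=T+\bigoplus_{I,J}k_{IJ}$, where $T$ is bounded and off-diagonal, and each $k_{IJ}$ is as in Lemma 2.1. The diagonal blocks show that $R_{IJ}$ commutes with $k_{IJ}$. So $R_{IJ}\in\{0,1\}$.

Suppose that $I'$ arises from $I$ by moving a particle from $y$ to $x$. The off-diagonal blocks give $R_{I'J}t_{xy}=t_{xy}R_{IJ}$. Thus $R_{I'J}=R_{IJ}$ if $t_{xy}\ne0$. The same holds for the second index. On a connected graph, such moves link any two $\ell$-element subsets. So $R=0$ or $R=1$. Since $R\eta=0$, we have $R=0$. □

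### 3.3 Proof of 3 ⇒ 2 in Theorem 1.3

By (E. 2), a ground state exists in the $M$-subspace. By Propositions 2.3 and 3.2, it is unique and has positive overlap with every nonzero vector of $\mathfrak P$. Following Lieb and Mattis [17], it suffices to find one such vector with the required spin.

We may assume $|A|\ge|B|$ and $M\le0$. Let $p=\min(\ell,|B|)$. Choose distinct sites $x_1,\dots,x_p\in A$ and $y_1,\dots,y_p\in B$, and put $A'=A\setminus\{x_1,\dots,x_p\}$. With $S_x^+=c^*_{x\uparrow}c_{x\downarrow}$, define
$$\rho=\prod_{i=1}^p(S^+_{x_i}-S^+_{y_i})\Big(\sum_{x\in A'}S_x^+\Big)^{\ell-p}|\!\Downarrow\rangle .$$
This nonzero vector consists of $p$ singlets and a symmetric state of the remaining spins. Its total spin is $|\Lambda|/2-p=\max(|M|,S_*)$. Moreover,
$$\prod_{x\in I}\gamma_xS^+_x|\!\Downarrow\rangle=(-1)^{\ell(\ell-1)/2}|I,I\rangle .$$
So, up to an overall sign, $\rho$ is a nonnegative diagonal matrix and $\rho\otimes\xi\in\mathfrak P$. □

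### 3.4 Proof of Theorem 1.4

Conditions (E. 1)–(E. 3) and (P) pass to tensor products. Here we add the operators $h$, join the lists of charges, and take the tensor product of the algebras. For (E. 1), use algebraic tensor products of cores. For (P), use $\xi\otimes\xi'$. The two algebras are abelian, so a positive element of their tensor product is a bounded strong limit of sums of $a\otimes a'$ with $a,a'\ge0$.

We combine three environments.

(a) Take $L^2(\mathbb R^\Lambda)$ with $h=\frac12\sum_yp_y^2$, $\phi_y=q_y$ and $\mathfrak A=\mathbb C$. All words preserve the nonnegative functions of the *momenta*, so (P) holds. This cone was also used in [18]. A projection commuting with all $e^{iu\cdot q}$ is multiplication by an indicator function. Since $e^{-sh}$ has a strictly positive kernel, (E. 3) follows.

(b) Take the photon Fock space with $h=H_{\rm f}$ and $r=0$. It can be represented as an $L^2$-space on which $\boldsymbol A$ acts by multiplication and $e^{-sH_{\rm f}}$ improves positivity [2, Appendix E], [19, Theorem I.16]. With $\mathfrak A=L^\infty$, both (P) and (E. 3) follow.

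(c) Take $L^2(\mathbb R^l)$ with $h=-\frac12\Delta_X+W-\min W$, $r=0$ and $\mathfrak A=L^\infty$. The argument of (b) applies.

In each case (E. 1) and (E. 2) are immediate. Since $b_y^*+b_y=\sqrt{2\omega}\,q_y$, the operator (1.3) is, up to a constant, a coupled Hamiltonian with
$$\mathbb U=\begin{pmatrix}U&\sqrt{2\omega}\,g\\\sqrt{2\omega}\,g^{\mathsf T}&\omega^2\end{pmatrix}.$$
This matrix is positive definite exactly when $U-\frac2\omega gg^{\mathsf T}$ is. □

## 4 Necessity of the positivity condition

We turn a failure of (P) into an exchange interaction of the wrong sign.

Call (1.2) *weakly admissible* if (H. 1) holds, $\mathbb U$ is positive semidefinite, and the $\phi\phi$-block of $\mathbb U$ is positive definite. Adding small scalar hoppings and a small multiple of $\sum_xm_x^2$ turns it into a coupled Hamiltonian. These perturbations are bounded, so they preserve a strict inequality $E(1)<E(0)$.

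### 4.1 Two additional sites

**Lemma 4.1.** *Let $H_0$ be weakly admissible with $|A|=|B|$. Suppose that it has a unique normalized ground state $\Psi$, with energy $E_0$. For $x\in A$ and $y\in B$, put*
$$\chi=\big\langle S_x^{(3)}\Psi\big|(H_0-E_0)^{-1}S_y^{(3)}\Psi\big\rangle,$$
*where the inverse is taken on $\Psi^\perp$. If $\operatorname{Re}\chi>0$, one can attach a new site to $x$ and a new site to $y$, with real scalar hopping and on-site repulsion, so that $E(1)<E(0)$.*

The enlarged lattice again has $|A|=|B|$. The lemma is a form of the Schrieffer–Wolff and RKKY mechanisms. We prove it in Appendix A.

### 4.2 A double layer

In Sections 4.2 and 4.3 we do not use (E. 3). Fix $\varepsilon>0$, and suppose that $k_\varepsilon$ has a unique normalized ground state $\Omega$, with energy $e_*$. For $u\in\mathbb R^r$, set
$$k(u)=h\,\dot+\,\frac\varepsilon2\sum_j\Big(\phi_j+\frac{u_j}\varepsilon\Big)^2=k_\varepsilon+\phi(u)+\frac{u\cdot u}{2\varepsilon}\ \ge0 .$$
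Given $s_1,\dots,s_L>0$ and positive $a_1,\dots,a_L\in\mathfrak A$, define a function of $\boldsymbol u=(u_1,\dots,u_L)\in\mathbb R^{rL}$ by
$$F(\boldsymbol u)=\big\langle\Omega\big|e^{-s_L(k(u_L)-e_*)}a_L\cdots e^{-s_1(k(u_1)-e_*)}a_1\Omega\big\rangle .$$
For finitely many $z_\alpha\in\mathbb C$ and $\boldsymbol u^\alpha\in\mathbb R^{rL}$, put
$$\Sigma=\operatorname{Re}\sum_{\alpha,\beta}z_\alpha\bar z_\beta F(\boldsymbol u^\alpha-\boldsymbol u^\beta).\tag{4.1}$$

We construct a lattice that measures $\Sigma$. The position of a tunnelling electron will play the role of time, as in Feynman's clock [20].

Let $N$ be a large integer, $N_l=\lceil Ns_l\rceil$ and $n=1+\sum_lN_l$. The graph $\Gamma$ consists of two vertices $o',o$ and, for each $\alpha$, a path of $n$ edges from $o'$ to $o$. These paths share only their endpoints. Divide the interior vertices of each path into consecutive blocks of sizes $N_1,\dots,N_L$.

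Put $g_x=u^\alpha_l$ on block $l$ of path $\alpha$, and $g_o=g_{o'}=0$. For a step $y\to x$ towards $o$ along path $\alpha$, put
$$\tau_{xy}=\tau_{yx}^*=\begin{cases}z_\alpha a_1^{1/2}&\text{if the step enters block }1,\\a_l^{1/2}&\text{if it enters block }l\ge2,\\1&\text{otherwise.}\end{cases}$$
All other entries of $\tau$ vanish. The lattice consists of two copies of $\Gamma$, which are its sublattices $A$ and $B$. For $\kappa>0$, define
$$H_0=\sum_{x,y\in\Gamma}\sum_\sigma(N\delta_{xy}-\kappa\tau_{xy})\big(c^*_{xA\sigma}c_{yB\sigma}+c^*_{xB\sigma}c_{yA\sigma}\big)+k\Big(\sum_{x\in\Gamma}g_x(m_{xA}+m_{xB})\Big).\tag{4.2}$$
This Hamiltonian is weakly admissible.

**Lemma 4.2.** *Suppose that $\Sigma<0$. For all large $N$, and then all sufficiently small $\kappa>0$, the operator $H_0$ satisfies the hypotheses of Lemma 4.1 at the sites $oA$ and $o'B$.*

*Proof.* **Step 1.** Put $d_{x\sigma}=(c_{xA\sigma}+c_{xB\sigma})/\sqrt2$ and $f_{x\sigma}=(c_{xA\sigma}-c_{xB\sigma})/\sqrt2$. Then
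$$c^*_{xA\sigma}c_{yB\sigma}+c^*_{xB\sigma}c_{yA\sigma}=d^*_{x\sigma}d_{y\sigma}-f^*_{x\sigma}f_{y\sigma},\qquad m_{xA}+m_{xB}=\sum_\sigma(d^*_{x\sigma}d_{x\sigma}-f_{x\sigma}f^*_{x\sigma}).$$
Let $\Phi$ be the state with all $f$-modes filled and all $d$-modes empty. Let $\mathcal N$ count the $d$-particles and the $f$-holes. At $\kappa=0$,
$$H_0+2N|\Gamma|=N\mathcal N+k(\cdots),\qquad k(\cdots)\ge0 .\tag{4.3}$$
So $\Psi=\Phi\otimes\Omega$ is the unique ground state when $N>e_*$. The term containing $\kappa$ is bounded and annihilates $\Psi$. Hence $\Psi$ remains the unique ground state for small $\kappa$.

**Step 2.** The vectors $|x,y\rangle=2^{-1/2}(d^*_{x\uparrow}f_{y\uparrow}-d^*_{x\downarrow}f_{y\downarrow})\Phi$ are orthonormal. Their span, tensored with $\mathfrak X$, reduces $H_0$. On this space $H_0-E_0=D-\kappa\mathcal T$, where
$$\begin{aligned}D\,|x,y\rangle\otimes\psi&=|x,y\rangle\otimes\big(2N+k(g_x-g_y)-e_*\big)\psi,\\\mathcal T\,|x,y\rangle\otimes\psi&=\sum_{x'}|x',y\rangle\otimes\tau_{x'x}\psi+\sum_{y'}|x,y'\rangle\otimes\tau_{y'y}^*\psi .\end{aligned}$$
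Also $S^{(3)}_{xA}\Phi=-S^{(3)}_{xB}\Phi=8^{-1/2}|x,x\rangle$. Therefore $-8\chi$ is the matrix element of $(D-\kappa\mathcal T)^{-1}$ from $|o',o'\rangle\otimes\Omega$ to $|o,o\rangle\otimes\Omega$.

Both the particle and the hole need $n$ steps to travel from $o'$ to $o$. The Neumann series thus gives
$$-8\chi=\kappa^{2n}\Xi_N+O(\kappa^{2n+1}).$$
The coefficient $\Xi_N$ is a sum over the path $\alpha$ of the particle, the path $\beta$ of the hole, and the $\binom{2n}n$ ways of interleaving their steps. It suffices to show that $\operatorname{Re}\Xi_N<0$ for large $N$.

**Step 3.** Write each of the $2n+1$ factors $D^{-1}$ as $(2N)^{-1}\mathbb E\,e^{-s(k(g_x-g_y)-e_*)}$, with independent exponential times $s$ of rate $2N$. Choose the interleaving uniformly at random. Then
$$\Xi_N=\binom{2n}n(2N)^{-2n-1}\sum_{\alpha,\beta}z_\alpha\bar z_\beta\,\mathbb E\langle\Omega|W_{\alpha\beta}\Omega\rangle .$$
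Here $W_{\alpha\beta}$ is the time-ordered product of these semigroups, with a factor $a_l^{1/2}$ inserted whenever the particle or the hole enters block $l$.

As $N\to\infty$, the total time $T$ tends to $s_1+\dots+s_L$ in probability. Given $T$, the jump times of the particle form an ordered sample of $n$ uniform points in $[0,T]$. The same holds for the hole. By the law of large numbers, the times at which they enter block $l$ both tend to $s_1+\dots+s_{l-1}$. Their arrival times at $o$ both tend to $s_1+\dots+s_L$.

Merge consecutive semigroups with the same generator. Then $W_{\alpha\beta}$ has a number of factors bounded independently of $N$, with generators from a fixed finite set. By strong continuity,
$$\langle\Omega|W_{\alpha\beta}\Omega\rangle\to F(\boldsymbol u^\alpha-\boldsymbol u^\beta)\quad\text{in probability.}$$
Finally, $\|W_{\alpha\beta}\|\le e^{e_*T}\prod_l\|a_l\|$, and $\mathbb E\,e^{2e_*T}=(1-e_*/N)^{-2n-1}$ stays bounded. So the expectations converge too. Since $\Sigma<0$, we get $\operatorname{Re}\Xi_N<0$ for large $N$. □

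### 4.3 Positivity of words

Let $\mathscr W_\varepsilon$ be defined by (1.1) with $k_\varepsilon$ in place of $h$.

**Lemma 4.3.** *If $\Sigma\ge0$ for all choices of the data in* (4.1)*, then $\langle\Omega|w\Omega\rangle\ge0$ for all $w\in\mathscr W_\varepsilon$. If every $F$ is even, it suffices to assume this for real $z_\alpha$.*

*Proof.* The hypothesis says that $G(\boldsymbol u)=F(\boldsymbol u)+\overline{F(-\boldsymbol u)}$ is positive definite. If $F$ is even, then $G$ is real and even, so real coefficients suffice.

By (F. 2), $F$ is entire, and $G$ has the entire extension $F(\boldsymbol u)+\overline{F(-\bar{\boldsymbol u})}$. By (F. 4), $2\operatorname{Re}F(i\boldsymbol\lambda)=G(i\boldsymbol\lambda)\ge0$. Removing a positive scalar factor, we obtain
$$\operatorname{Re}\big\langle\Omega\big|e^{-s_L(k_\varepsilon+i\phi(\lambda_L))}a_L\cdots e^{-s_1(k_\varepsilon+i\phi(\lambda_1))}a_1\Omega\big\rangle\ge0 .$$
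Let some of the $s_l$ tend to zero with $s_l\lambda_l$ fixed, and set the other $\lambda_l$ equal to zero. By (F. 2), $\operatorname{Re}\langle\Omega|w\Omega\rangle\ge0$ for every $w\in\mathscr W_\varepsilon$.

Apply this to $(w\,e^{-s(k_\varepsilon-e_*)})^j$ and let $s\to\infty$. It follows that every power of $\langle\Omega|w\Omega\rangle$ has nonnegative real part. Hence this number is real and nonnegative. □

### 4.4 Completion of proof of Theorem 1.3

We have proved 3 ⇒ 2, and 2 ⇒ 1 is clear. Statement 1, applied to $H_{\rm H}\otimes1+1\otimes k_\varepsilon$, shows that each $k_\varepsilon$ has a unique ground state $\Omega_\varepsilon$. It therefore remains to derive (P) from the following two assumptions:

- each $k_\varepsilon$ has a unique ground state;
- $E(0)\le E(1)$ for all coupled Hamiltonians with $|A|=|B|$.

By Lemmas 4.1–4.3, the cone $\mathfrak C_\varepsilon$ generated by $\mathscr W_\varepsilon\Omega_\varepsilon$ is acute. It is total by Lemma 2.1. For $\varepsilon<1$, we have $k_1=k_\varepsilon\,\dot+\,\frac{1-\varepsilon}2\sum_j\phi_j^2$. By (F. 1), $e^{-sk_1}$ preserves $\mathfrak C_\varepsilon$, and hence so does $|\Omega_1\rangle\langle\Omega_1|$. By totality, $\mathfrak C_\varepsilon$ contains a nonzero multiple of $\Omega_1$. Therefore
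$$\langle\Omega_1|w\Omega_1\rangle\ge0\qquad(w\in\mathscr W_\varepsilon,\ 0<\varepsilon<1).$$
As $\varepsilon\downarrow0$, (E. 1) and monotone form convergence [13] give $e^{-sk_\varepsilon}\to e^{-sh}$ strongly. Thus (P) holds with $\xi=\Omega_1$. □

## 5 Anharmonic phonons

Let $h_0=p^2/2\mu+V(q)$ on $L^2(\mathbb R)$. Its normalized ground state $\Omega_0$ is unique, even, bounded, continuous and strictly positive.

### 5.1 On-site coupling

In Section 4, many sites were coupled to the same charge. In $H_V$, each oscillator sees only one site, so a further argument is needed.

**Proposition 5.1.** *Suppose that, for some $C$, every $H_V$ with $|A|=|B|$ and $U\ge C\cdot1$ satisfies $E(0)\le E(1)$. Then $\langle\Omega_0|w\Omega_0\rangle\ge0$ for every product $w$ of operators $e^{-sh_0}$ and $e^{iuq}$.*

We may increase $C$, so we assume $C\ge g^2/2c$. The next lemma, proved in Appendix B, removes all oscillators but one.

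**Lemma 5.2.** *Under the hypothesis of Proposition 5.1, the inequality $E(0)\le E(1)$ also holds for*
$$H^{(0)}=H_{\rm H}+gm_0q+h_0 .$$
*Here $0\in\Lambda$, $|A|=|B|$, $t$ is real and bipartite, and $\sum U_{xy}v_xv_y\ge Cv_0^2$ for all real $v$.*

*Proof of Proposition 5.1.* **Step 1.** Take two sites $0\in A$ and $1\in B$ with two electrons, and an oscillator at $0$. We regard this whole system as an environment. Put
$$m=m_0,\qquad Y=\sum_\sigma(c^*_{0\sigma}c_{1\sigma}+c^*_{1\sigma}c_{0\sigma}),\qquad K=h_0+gmq+\tfrac12(C+1)m^2 .$$
Choose $\phi_1=m$, $\mathfrak A=\mathbb C$ and $h=-tY+K-m^2/2+\text{const}\ge0$. With $\varepsilon=1$, we have $k_1=-tY+K+\text{const}$.

On the two-electron space, the top eigenvalue of $Y$ is $2$ and is simple. Its normalized eigenvector $v$ satisfies
$$\langle v|e^{i\theta m}v\rangle=\tfrac12(1+\cos\theta).\tag{5.1}$$
By (F. 3), $k_1$ has a unique ground state $\Omega^{(t)}$ for large $t$, and $\Omega^{(t)}\to v\otimes\Omega_0$ for a suitable choice of phases.

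Exchanging the two sites and sending $q$ to $-q$ fixes $k_1$ and reverses $m$. So every function $F$ of Section 4.2 is even.

Suppose that $\Sigma<0$ for some real $z_\alpha$. Regard (4.2) as a Hamiltonian for electrons on the double layer together with the sites $0,1$. At total half filling, a sector with other than two electrons on $\{0,1\}$ has $\mathcal N\ge1$. By the first identity in (4.3), its energy at $\kappa=0$ exceeds that of $\Psi$ by at least $N-O(1)$. So $\Psi$ is still the unique ground state for large $N$ and small $\kappa$, and Lemma 4.1 applies. It gives a Hamiltonian of the form $H^{(0)}$ with $E(1)<E(0)$, which contradicts Lemma 5.2.

By Lemma 4.3, all products of $e^{-s(K-tY)}$ and $e^{i\theta m}$ therefore have nonnegative expectation in $\Omega^{(t)}$.

**Step 2.** Conjugation by $e^{i\pi m}$ reverses $Y$ and fixes $K$. By (F. 1), we may thus also allow factors $e^{-sK}$. As $t\to\infty$, we have $e^{-(s/t)(K-tY)}\to e^{sY}$ strongly. As $s\to\infty$, we have $e^{s(Y-2)}\to|v\rangle\langle v|$. So all products of $e^{-sK}$, $e^{i\theta m}$ and $|v\rangle\langle v|$ have nonnegative expectation in $v\otimes\Omega_0$.

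For $|\theta|<\pi$, define an operator on $L^2(\mathbb R)$ by
$$W_\theta(s)=\frac2{1+\cos\theta}\,\langle v|e^{i\theta m}e^{-sK}v\rangle .$$
All products of these operators have nonnegative expectation in $\Omega_0$.

**Step 3.** The factor $e^{i\theta m}$ gives $m$ an imaginary weak value, in the sense of [21]. Indeed, $W_\theta(0)=1$, and (5.1) gives, on $\operatorname{dom}h_0$,
$$W_\theta'(0)=-\big(h_0+ig\tan(\theta/2)\,q+c_\theta\big),\qquad c_\theta\in\mathbb R.$$

To bound the norm, let $b=\sqrt{C+1}$ and write $K=h'\,\dot+\,\frac12(bm+gq/b)^2$. Here $h'$ is the Schrödinger operator with potential $V-g^2q^2/2b^2\ge-c'$. By (F. 1), $e^{-sK}$ is a strong limit of averages $\mathbb E[e^{ib\Theta m}Z]$. In these, $\Theta$ is a centered Gaussian variable of variance $s$, and $Z$ is a random operator on $L^2(\mathbb R)$ with $\|Z\|\le e^{c's}$. Since (5.1) is nonnegative,
$$\|W_\theta(s)\|\le e^{c's}\,\frac{1+e^{-b^2s/2}\cos\theta}{1+\cos\theta}\le e^{c''s}$$
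for some $c''$ depending on $\theta$.

These are the hypotheses of Chernoff's product formula [22]. It gives
$$W_\theta(s/n)^n\to e^{-s(h_0+ig\tan(\theta/2)q+c_\theta)}\quad\text{strongly.}$$
Since $g\neq0$, all products of operators $e^{-s(h_0+i\lambda q)}$ with $\lambda\in\mathbb R$ have nonnegative expectation in $\Omega_0$. Now apply (F. 2). □

### 5.2 Positive definiteness of the Euclidean weight

**Lemma 5.3.** *Assume the conclusion of Proposition 5.1. Let $f\in C^1[0,s]$ be real, with $f(0)=f(s)=0$. Then*
$$x\mapsto\exp\Big(-\frac{\mu x^2}2\int_0^sf'(\tau)^2d\tau-\int_0^sV(xf(\tau))\,d\tau\Big)\tag{5.2}$$
*is a positive definite function on $\mathbb R$.*

*Proof.* Let $G$ be a centered Gaussian density. The function
$$(x_0,\dots,x_n)\mapsto\big\langle\Omega_0\big|G(q-x_n)\,e^{-sh_0/n}\,G(q-x_{n-1})\cdots e^{-sh_0/n}\,G(q-x_0)\,\Omega_0\big\rangle$$
is the Fourier transform of a nonnegative integrable function. The kernel $\mathsf k$ of $e^{-sh_0/n}$ is bounded and continuous. Letting the variance of $G$ tend to zero, we see that
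$$\Omega_0(x_0)\,\Omega_0(x_n)\prod_{i=1}^n\mathsf k(x_i,x_{i-1})$$
is positive definite.

Restrict this function to the line $x_i=xf(is/n)$. By the Feynman–Kac formula, the restriction is a positive constant times
$$\exp\Big(-\frac{\mu x^2}2\int_0^s(f_n')^2\Big)\;\mathbb E\exp\Big(-\int_0^sV(xf_n+\beta_n)\Big).$$
Here $f_n$ is the piecewise linear interpolation of $f$, and $\beta_n$ is a concatenation of $n$ independent Brownian bridges of duration $s/n$. As $n\to\infty$, $\sup|\beta_n|\to0$ in probability. Since $V$ is continuous and bounded below, the expression converges pointwise to (5.2). □

### 5.3 Completion of proof of Theorem 1.5

(ii) Suppose that the assertion fails. Then Proposition 5.1 and Lemma 5.3 apply. For $f\ne0$, the exponent in (5.2) is a polynomial of the same degree as $V$. Marcinkiewicz's theorem [14, Chapter 7] states that the exponential of a polynomial of degree greater than two is never positive definite. This is a contradiction.

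(i) Suppose that $(V,\mu)$ is stable for all $\mu$. In (5.2), let $\mu\to0$, and then let $f$ increase to $1$ on $(0,s)$. It follows that $e^{-s(V-V(0))}$ is a real even characteristic function for every $s>0$. The Lévy–Khinchin theorem [14, Chapter 5] gives (1.4) with $\omega\ge0$. The integral in (1.4) is $o(q^2)$ at infinity, so the lower bound on $V$ forces $\omega>0$.

Conversely, assume (1.4), and denote the integral by $V_1(q)$. Take
$$h=\sum_x\Big(\frac{p_x^2}{2\mu}+V_1(q_x)\Big),\qquad\phi_x=q_x,\qquad\mathfrak A=\mathbb C.$$
In the momentum representation, $e^{-sV_1}$ is convolution with a probability measure. By (F. 1), all words preserve the nonnegative functions of the momenta. So (P) holds, and (E. 1)–(E. 3) follow as in Section 3.4(a). Up to a constant, $H_V$ has the form (1.2) with
$$\mathbb U=\begin{pmatrix}U&g\\g&\omega^2\end{pmatrix}.$$
This matrix is positive definite when $U-g^2/\omega^2$ is. Theorem 1.3 now gives (L+). □

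## 6 Concluding remarks

### 6.1 Purely on-site repulsion

In Theorem 1.5(ii), the electron-phonon coupling is on-site and the oscillators are identical. The Coulomb matrix is positive definite, as in [2], but it is not diagonal. We have not decided whether a quartic potential can violate Lieb's theorem when $U_{xy}=U_0\delta_{xy}$ and $U_0$ is arbitrarily large.

### 6.2 Massless fields

In Section 3, condition (E. 2) served only to produce a ground state. Without it, (P) still implies that a ground state in the $M$-subspace, if there is one, is unique and has total spin $\max(|M|,S_*)$.

### 6.3 The Nagaoka–Thouless theorem

Our classification concerns Lieb's theorem. It makes no claim about the Nagaoka–Thouless stability class of [2].

## Appendix A Proof of Lemma 4.1

Call the new sites $p\in B$ and $p'\in A$. For $v>0$, set
$$Z=v\sum_\sigma(c^*_{p\sigma}c_{x\sigma}+c^*_{p'\sigma}c_{y\sigma}+\text{h.c.}),\qquad Y=m_p^2+m_{p'}^2,\qquad H_\lambda=H_0+\lambda Z+\lambda^2Y .$$
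Let $P$ project onto $\ker Y$. Then $PZP=0$ and $YZP=ZP$. Completing a square gives
$$H_\lambda\ge H_0-PZ^2P+\lambda(1-P)-O(\lambda^{-1}).$$
By (F. 3), $\liminf_{\lambda\to\infty}E(S)$ is at least the lowest energy of $P(H_0-Z^2)P$ at total spin $S$. The trial vectors $\psi-\lambda^{-1}Z\psi$ with $\psi\in\operatorname{ran}P$ give the matching upper bound.

A direct computation on $\operatorname{ran}P$ shows that
$$P(H_0-Z^2)P=H_0+J(\boldsymbol S_p\cdot\boldsymbol S_x+\boldsymbol S_{p'}\cdot\boldsymbol S_y)-J/2,\qquad J=4v^2 .$$
Here the new sites are singly occupied, so the original lattice is half filled.

Being unique, $\Psi$ is a singlet. At $J=0$, the eigenvalue $E_0$ is therefore simple and isolated in each of the sectors $(S,M)=(0,0)$ and $(1,0)$. The exchange terms do not contribute at first order. By rotation invariance,
$$\big\langle S_x^{(i)}\Psi\big|(H_0-E_0)^{-1}S_y^{(j)}\Psi\big\rangle=\delta_{ij}\chi .$$
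So the second-order term is a constant minus $2J^2\operatorname{Re}\chi\;\boldsymbol S_p\cdot\boldsymbol S_{p'}$. Hence
$$\lim_{\lambda\to\infty}\big(E(1)-E(0)\big)=-2J^2\operatorname{Re}\chi+O(J^3).$$
Choose $J$ small, and then $\lambda$ large. □

## Appendix B Proof of Lemma 5.2

By continuity, the hypothesis of Proposition 5.1 also holds for disconnected $t$.

Replace each site $x\ne0$ by a chain of $2n-1$ sites with nearest-neighbour hopping $\lambda$. Put the odd sites of the chain in the sublattice of $x$, and the even sites in the other sublattice. This preserves $|A|=|B|$. The chain has exactly one zero mode, with amplitudes $\pm n^{-1/2}$ on the odd sites and $0$ on the even sites.

Let $c_{x\sigma}$ now denote the annihilation operator of this mode, and use it in the hopping term of $H_{\rm H}$. In the Coulomb term, replace $m_x$ by the total charge of the chain. At each new site $z$, add $\frac C2m_z^2$ and an oscillator with coupling $gm_zq_z$. The result is a Hamiltonian $H_V$ whose Coulomb matrix is at least $C\cdot1$. So it satisfies $E(0)\le E(1)$.

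Let $\lambda\to\infty$, after subtracting the ground state energy of the chain hoppings. By (F. 3), the inequality passes to the compression onto the states in which the negative modes of each chain are filled and the positive modes are empty. This space is the electronic Fock space of the original lattice.

The total charge of a chain commutes with this projection and equals $m_x$ on its range. Let $w_z=1/n$ on odd sites and $w_z=0$ on even sites. The positive and negative modes have equal weight at every site. So $n_{z\sigma}-\frac12$ compresses to $w_z(n_{x\sigma}-\frac12)$. We also have
$$m_z^2=\tfrac12+2\big(n_{z\uparrow}-\tfrac12\big)\big(n_{z\downarrow}-\tfrac12\big),$$
and the projection factorizes over the two spin directions. Up to a constant, the compressed Hamiltonian is therefore
$$H^{(0)}+\sum_{x\ne0}\Big[\frac C{2n}m_x^2+\sum_{z\text{ in chain }x}\big(h_{0,z}-e_0+gw_zm_xq_z\big)\Big],\tag{B.1}$$
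where $h_{0,z}$ is a copy of $h_0$ and $e_0=\inf\operatorname{spec}h_0$.

Since $\langle\Omega_0|q\Omega_0\rangle=0$, we have $\inf\operatorname{spec}(h_0+sq)=e_0+O(s^2)$. So the sum in (B.1) is bounded below by $-O(1/n)$. Its expectation is at most $O(1/n)$ when all the new oscillators are in the state $\Omega_0$. Hence, as $n\to\infty$, each $E(S)$ of (B.1) converges to that of $H^{(0)}$. □
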